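\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand\bQ{\mathbb{Q}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\bH{\mathbb{H}}
\newcommand\Qp{\mathbb{Q}_p}
\newcommand\Zp{\mathbb{Z}_p}
\newcommand\cO{\mathcal{O}}
\newcommand\cT{\mathcal{T}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cS{\mathcal{S}}
\newcommand\ga{\mathfrak{a}}
\newcommand\gm{\mathfrak{m}}
\newcommand\gp{\mathfrak{p}}
\newcommand\gX{\mathfrak{X}}
\newcommand\ff{\mathbf{f}}
\newcommand\Lalg{L_p^{\mathrm{alg}}}
\newcommand\Lan{L_p^{\mathrm{an}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Frob}{Frob}
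\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}
\newtheorem*{thC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}

\title[Square presentations and Artin motives]{Square presentations in the Iwasawa theory of Artin motives and of weight one modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime. We give short proofs of Maksoud's three main theorems on the cyclotomic Selmer group of a $p$-stabilized Artin representation: the structure theorem, the formula for the constant term, and one divisibility in the Main Conjecture for weight one forms. A count of generators and relations embeds the dual Selmer group in the cokernel of a square matrix. This makes it unnecessary to use Greenberg's theorem on pseudo-null submodules, the weak Leopoldt theorem, the smoothness of the eigencurve or Artin approximation. It also removes the residual hypothesis from the structure theorem.
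\end{abstract}

\maketitle

\section*{Introduction}

Let $p$ be an odd prime. Most Artin motives over $\bQ$ have no critical value. Greenberg and Vatsal \cite{GV} and Maksoud \cite{Mak} showed that they nevertheless have a cyclotomic Iwasawa theory, once a $p$-stabilization is chosen. The purpose of this article is to give simpler proofs of Th\'eor\`emes A, B and C of \cite{Mak}, to whose arXiv version all our references point. We treat general Artin motives first, and then those attached to modular forms of weight one.

\subsection*{Algebraic aspects}

Let $\rho:G_\bQ\to\GL_E(V)$ be a non-trivial, absolutely irreducible Artin representation of dimension $d$ over a number field $E\subseteq\overline\bQ$. Let $H$ be the field it cuts out and $G=\Gal(H/\bQ)$. Put $d^+=\dim H^0(\mathbb R,V)$. We fix an \emph{ordinary $p$-stabilization} $\rho^+$, that is, an $E$-subspace $V^+$ of dimension $d^+$ which is stable under the decomposition group at $p$ and such that $V^-=V/V^+$ is unramified. Let $L/\Qp$ be a finite extension containing $E$, with ring of integers $\cO$. Write $V_p,V_p^\pm$ for the extensions of scalars to $L$, and fix a stable lattice $T_p\subseteq V_p$.

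These data define a dual Selmer group $X_\infty(\rho,\rho^+)$ over the cyclotomic $\Zp$-extension $\bQ_\infty=\bigcup\bQ_n$, and Selmer groups $\Sel_n(\rho,\rho^+)$ over its layers (\S\ref{ss:def}). The former is a module over $\Lambda=\cO[[\Gamma]]=\cO[[T]]$, where $\Gamma=\Gal(\bQ_\infty/\bQ)$. When it is torsion, $\Lalg(\rho,\rho^+;T)$ denotes its characteristic series. Put $e(\rho,\rho^+)=\dim H^0(\Qp,V_p^-)$, and consider the hypothesis
\begin{itemize}
\item[\textbf{(tr)}] $d^+\le 1$, or the weak $p$-adic Schanuel conjecture holds (see \S\ref{ss:reg}).
\end{itemize}

\begin{thA}[= Theorem \ref{th:A}]
Assume \textbf{(tr)}.
\begin{enumerate}
\item[(i)] $X_\infty(\rho,\rho^+)$ is a finitely generated torsion $\Lambda$-module.
\item[(ii)] Suppose that $\rho$ does not factor through $\Gamma$, as is the case if $H\cap\bQ_\infty=\bQ$. Then $\Lalg(\rho,\rho^+;\zeta-1)\ne0$ for all $\zeta\in\mu_{p^\infty}-\{1\}$, and
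\[
\Lalg(\rho,\rho^+;0)\neq0\iff e(\rho,\rho^+)=0,\qquad \ord_T\Lalg(\rho,\rho^+;T)\ge e(\rho,\rho^+).
\]
\item[(iii)] $X_\infty(\rho,\rho^+)$ has no non-zero finite $\Lambda$-submodule.
\item[(iv)] $\Sel_n(\rho,\rho^+)$ is finite for every integer $n\geq 0$ such that $H^0(\bQ_n,V)=0$.
\end{enumerate}
\end{thA}

In \cite{Mak}, parts (i) and (ii) are deduced from (iv) by a control theorem along the tower. We compute instead the fibre of $X_\infty(\rho,\rho^+)$ at one character of $\Gamma$ at a time. Part (iii) is proved in \cite{Mak} under two conditions on the residual representation, from the main theorem of \cite{Gr16} and the weak Leopoldt theorem. Here it follows from Theorem \ref{th:square}, which embeds the dual Selmer group of any ordinary representation in the cokernel of a square matrix. The only arithmetic in the proof of that theorem is the cohomology of the residual representation.

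When $d^+=1$ and $p\nmid\#G$, results close to Theorem A are also in \cite{GV}. For $\rho$ unramified at $p$, a later paper of Maksoud \cite[Theorem A]{Mak2} gives a torsion criterion and finer information, using Coleman maps and the structure of norm-coherent units. We need neither tool. A proof of the weak $p$-adic Schanuel conjecture has recently been announced by OpenAI, as reported in \cite[\S3]{Ann}. We do not rely on it, and keep \textbf{(tr)} as a hypothesis.

The constant term is computed under two further hypotheses:
\begin{itemize}
\item[\textbf{(nr)}] $p$ is unramified in $H$;
\item[\textbf{(deg)}] $p\nmid\#G$.
\end{itemize}
The third hypothesis of \cite{Mak}, $p\nmid d$, follows from \textbf{(deg)} because $d$ divides $\#G$. Take $L$ to contain $H$. Choose $\cO$-bases $(\Phi_i)$ of $\Hom_G(T_p,\cO_H^\times\otimes\cO)$ and $(t_j)$ of $T_p\cap V_p^+$, and put
\[
R_p(\rho,\rho^+)=\det\left(p^{-1}\log_p\Phi_i(t_j)\right)_{1\le i,j\le d^+}.
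\]
The \emph{order} of a finite $\cO$-module $M$ is $[M]=\varpi^{\mathrm{length}(M)}$, where $\varpi$ is a uniformizer.\footnote{This is the cardinality if $\cO=\Zp$. The symbol $\#$ in \cite[Th\'eor\`eme B]{Mak} has to be read in this way, since the cardinality changes when $L$ is enlarged and the other terms do not.}

\begin{thB}[= Theorem \ref{th:B}]
Assume \textbf{(tr)}, \textbf{(nr)} and \textbf{(deg)}. Then $R_p(\rho,\rho^+)\ne0$. If $e(\rho,\rho^+)=0$, then, up to a unit of $\cO$,
\[
\Lalg(\rho,\rho^+;0)=R_p(\rho,\rho^+)\cdot\sqrt[d]{[\Cl_p(H)^\rho]},
\]
where $\Cl_p(H)^\rho$ is the $\rho$-isotypic part of $\Cl(H)\otimes\cO$.
\end{thB}

\subsection*{Analytic aspects and the Main Conjecture}

Suppose now that $\rho$ comes from a cuspidal newform $f$ of weight one and level $N$, so that $d=2$ and $d^+=1$. Assume \textbf{(nr)}, \textbf{(deg)} and
\begin{itemize}
\item[\textbf{(reg)}] the eigenvalues $\alpha,\beta$ of $\rho(\Frob_p)$ are distinct.
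\end{itemize}
Let $f_\alpha(q)=f(q)-\beta f(q^p)$. Take for $V^+$ the $\beta$-eigenline, and write $\Lalg(f_\alpha)$ for $\Lalg(\rho,\rho^+;T)$. The analytic $p$-adic $L$-function $\Lan(f_\alpha)\in\Lambda$ is the specialization at $f_\alpha$ of the $p$-adic $L$-function of a Hida family $\ff$ through $f_\alpha$. The Main Conjecture of \cite{GV,Mak} says that these two series generate the same ideal of $\Lambda$.

\begin{thC}[= Theorem \ref{th:C}]
The series $\Lalg(f_\alpha)$ divides $\Lan(f_\alpha)$ in $\Lambda[1/p]$. If the Main Conjecture holds for the members of $\ff$ of level $Np$ and of weight $k\ge2$ sufficiently close to $1$ in $\Zp$, then it holds for $f_\alpha$.
\end{thC}

Following \cite{Mak}, we let the weight tend to $1$ in Kato's divisibility. The difficulty is to show that the algebraic $p$-adic $L$-functions converge, since the coefficient ring of $\ff$ need not be normal. Maksoud replaces this ring by a power series ring, using the theorem of Bella\"iche and Dimitrov \cite{BD} that the eigencurve is smooth at $f_\alpha$, together with Artin approximation. He then applies \cite{Gr16} again in order to specialize a characteristic ideal in two variables. The determinant of a square matrix makes sense over any ring and commutes with every specialization, so Theorem \ref{th:square} lets us omit all these steps.

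\subsection*{Sources}

The theorems are Maksoud's. From \cite{Mak} we also take the description of global classes by logarithms, with its trace computation (Lemma \ref{lem:cft} and its integral form in Section \ref{s:B}), the transcendence argument (Proposition \ref{prop:reg}), and the passage to the limit by compactness (\S\ref{ss:limit}). All of these are proved again below, and no result of \cite{Mak} is assumed.

The ideas behind Theorem \ref{th:square} also have a history. Replacing a Selmer group by the cohomology of a cone, and a characteristic series by a determinant, is the point of view of Nekov\'a\v r \cite{Nek}; see \cite{FS} for its use in families and \cite{BB} for square presentations. Bounding generators by $H^1$ and relations by $H^2$ goes back, for deformation rings, to Mazur \cite{Maz}; the version with $\Tor_1$ is the notion of a balanced module in \cite{CG}. Lemma \ref{lem:inertia} is a case of the familiar rigidity of inertial types in families. What we add is the choice of a cone, taken only at the primes different from $p$, for which this count is immediate, and the observation that it suffices for the three theorems.

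\subsection*{Notation}

\emph{Galois groups.} We fix embeddings of $\overline\bQ$ into $\mathbb C$ and into each $\overline\bQ_\ell$. They determine decomposition and inertia groups $G_\ell\supseteq I_\ell$, and a place $v$ above $p$. Frobenius elements are arithmetic. We put $J=\ker(I_p\to\Gamma)$, so that $G_p/J\simeq\Gamma\times\widehat\bZ$. Cochains and homomorphisms are continuous.

\emph{Iwasawa algebras.} We fix a topological generator $\gamma=1+T$ of $\Gamma$, and write $\bar g\in\Gamma$ for the image of $g\in G_\bQ$. The sign $\doteq$ means equality up to a unit.

\emph{Duality.} The Pontryagin dual $M^\vee$ of a module over a commutative ring is a module by the rule $(rx)(m)=x(rm)$.

\section{The Greenberg--Selmer group of an ordinary representation}

\subsection{The Selmer group}

Let $A$ be a complete noetherian local ring whose residue field $\kappa$ is finite of characteristic $p$. Let $R=A[[\Gamma]]$, with maximal ideal $\gm$. Let $S$ be a finite \emph{non-empty} set of primes different from $p$, let $\Sigma=S\cup\{p,\infty\}$, and let $G_\Sigma=\Gal(\bQ_\Sigma/\bQ)$, where $\bQ_\Sigma$ is the maximal extension unramified outside $\Sigma$.

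By an \emph{ordinary representation} we mean a free $A$-module $\cT$ of finite rank with a continuous action of $G_\Sigma$, together with an $A$-free unramified $G_p$-quotient $\cT^-$. We require the rank $d^-$ of $\cT^-$ to equal the rank of the $(-1)$-eigenspace of complex conjugation on $\cT$. Put $\cD=\cT\otimes_AA^\vee$ and $\cD^-=\cT^-\otimes_AA^\vee$.

\begin{definition}\label{def:sel}
The group $\Sel_\infty(\cT)$ consists of the classes in $H^1(\bQ_\infty,\cD)$ which are unramified at all places not above $p$ and vanish in $H^1(J,\cD^-)$. We put $X_\infty(\cT)=\Sel_\infty(\cT)^\vee$.
\end{definition}

This does not depend on $S$. For a discrete $R$-module $N$, let $\cT(N)=\cT\otimes_AN$, with $g$ acting as $g\otimes\bar g^{-1}$, and define $\cT^-(N)$ likewise. Then $\cD_\infty=\cT(R^\vee)$ and $\cD_\infty^-=\cT^-(R^\vee)$ are the modules of locally constant functions from $\Gamma$ to $\cD$ and to $\cD^-$. Shapiro's lemma gives
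\begin{equation}\label{eq:shapiro}
\Sel_\infty(\cT)=\ker\Big[H^1(G_\Sigma,\cD_\infty)\to\Hom_{G_p}(J,\cD_\infty^-)\oplus\bigoplus_{\ell\in S}H^1(G_\ell,\cD_\infty)\Big].
\end{equation}
Indeed, the residue field of $\bQ_\infty$ at a place above $\ell\neq p$ has no extension of degree $p$, so an unramified class is locally trivial there. At $p$, the group $J$ acts trivially on $\cD^-_\infty$ and $G_p$ maps onto $\Gamma$, so an equivariant map $J\to\cD_\infty^-$ vanishes as soon as its composite with evaluation at $1\in\Gamma$ does.

\subsection{A square presentation}

\begin{theorem}\label{th:square}
To every ordinary representation $\cT$ one can attach an $R$-module $Y(\cT)$, depending on $S$, with the following properties.
\begin{enumerate}
\item[(a)] There is an exact sequence
\[
0\to X_\infty(\cT)\to Y(\cT)\to\bigoplus_{\ell\in S}H^0(G_\ell,\cD_\infty)^\vee\to H^0(G_\Sigma,\cD_\infty)^\vee\to0.
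\]
\item[(b)] If $A\to A'$ is a finite local homomorphism, then $Y(\cT\otimes_AA')\simeq Y(\cT)\otimes_RA'[[\Gamma]]$.
\item[(c)] $Y(\cT)$ is the cokernel of a square matrix over $R$.
\end{enumerate}
\end{theorem}

For a discrete $R$-module $N$, let $H^i_!(N)$ be the cohomology of the complex
\[
\mathrm{Cone}\Big(C^\bullet(G_\Sigma,\cT(N))\to\bigoplus_{\ell\in S}C^\bullet(G_\ell,\cT(N))\Big)[-1].
\]
It lies in a long exact sequence
\begin{equation}\label{eq:les}
\cdots\to H^i_!(N)\to H^i(G_\Sigma,\cT(N))\to\bigoplus_{\ell\in S}H^i(G_\ell,\cT(N))\to H^{i+1}_!(N)\to\cdots.
\end{equation}
Since $S$ is not empty, $H^0_!=0$. The complex is an exact functor of $N$, so $H^1_!$ is left exact. The functor $P(N)=\Hom_{G_p}(J,\cT^-(N))$ is also left exact. Put $h^i_!=\dim_\kappa H^i_!(\kappa)$.

\begin{lemma}\label{lem:count}
The numbers $h^1_!$ and $h^2_!$ are finite, $h^1_!-h^2_!=d^-$, and $\dim_\kappa P(\kappa)\le d^-$.
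\end{lemma}

\begin{proof}
We use the duality theorems and Euler characteristic formulas for finite Galois modules \cite[(7.2.6), (7.3.1), (8.6.10), (8.7.4)]{NSW}, and write $h^i$ for $\dim_\kappa H^i$. Let $M=\cT(\kappa)$ and $M^*=\Hom(M,\mu_p)$. As $p$ is odd, the Poitou--Tate sequence ends with
\[
H^2(G_\Sigma,M)\to H^2(G_p,M)\oplus\bigoplus_{\ell\in S}H^2(G_\ell,M)\to H^0(G_\Sigma,M^*)^\vee\to0.
\]
The summand $H^2(G_p,M)=H^0(G_p,M^*)^\vee$ already maps onto the last term. Hence $H^2(G_\Sigma,M)$ maps onto $\bigoplus_{\ell\in S}H^2(G_\ell,M)$, and we may cut \eqref{eq:les} off at that point. The Euler characteristic $h^0-h^1+h^2$ of $M$ is $-d^-$ for $G_\Sigma$, and $0$ for $G_\ell$ when $\ell\ne p$. Taking the alternating sum of dimensions gives $h^1_!-h^2_!=d^-$.

Now let $M^-=\cT^-(\kappa)$ and $\Pi=G_p/J\simeq\Gamma\times\widehat\bZ$. Inflation--restriction gives
\[
0\to H^1(\Pi,M^-)\to H^1(G_p,M^-)\to P(\kappa)\to H^2(\Pi,M^-).
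\]
The cohomology of $\Pi$ is computed by a Koszul complex $M^-\to(M^-)^2\to M^-$, so its Euler characteristic is zero. Therefore
\[
\dim P(\kappa)\le h^1(G_p,M^-)-h^0(G_p,M^-)=d^-+h^2(G_p,M^-).
\]
Finally $H^2(G_p,M^-)$ is dual to $\Hom_{G_p}(M^-,\mu_p)$, which is zero because $M^-$ is unramified and $\mu_p$ is not.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:square}]
Let $F(N)$ be the kernel of $H^1_!(N)\to H^1(G_\Sigma,\cT(N))\to P(N)$. This is a left exact functor of $N$. Define
\[
Y(\cT)=F(R^\vee)^\vee.
\]
Part (a) follows from \eqref{eq:shapiro} and \eqref{eq:les} by duality.

Let $Q$ be any of $H^1_!$, $P$, $F$. The functor $M\mapsto Q(M^\vee)^\vee$ on finitely generated $R$-modules is $R$-linear and right exact. Applying it to a finite presentation of $M$, we see that the natural map
\begin{equation}\label{eq:tensor}
Q(R^\vee)^\vee\otimes_RM\longrightarrow Q(M^\vee)^\vee
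\end{equation}
is an isomorphism. Taking $Q=F$ and $M=A'[[\Gamma]]$ gives (b). Taking $M=\kappa\simeq\kappa^\vee$ and using Nakayama's lemma for compact modules, we find that $Q(R^\vee)^\vee$ is minimally generated by $\dim Q(\kappa)$ elements.

In particular $Z=H^1_!(R^\vee)^\vee$ is minimally generated by $h^1_!$ elements. Take the cohomology sequence of $0\to\kappa^\vee\to R^\vee\to\gm^\vee\to0$ and dualize. By \eqref{eq:tensor} we obtain an exact sequence
\[
H^2_!(\kappa)^\vee\to Z\otimes_R\gm\to Z.
\]
The kernel of the last map is $\Tor_1^R(Z,\kappa)$, whose dimension is the number of relations in a minimal presentation of $Z$. This number is thus at most $h^2_!$. Now $Y(\cT)$ is the cokernel of $P(R^\vee)^\vee\to Z$. So it has a presentation with $h^1_!$ generators and at most $h^2_!+\dim P(\kappa)$ relations. By Lemma \ref{lem:count} there are no more relations than generators. Adding zero relations if necessary gives (c).
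\end{proof}

\subsection{Structure of Selmer groups}

\begin{corollary}\label{cor:finite}
Let $A=\cO$ be the ring of integers of a finite extension of $\Qp$. Then $X_\infty(\cT)$ is finitely generated over $\Lambda$. Suppose that it is torsion, and let $B$ be a square matrix with cokernel $Y(\cT)$. Then $Y(\cT)$ is torsion, its characteristic series is $\det B\ne0$, and $X_\infty(\cT)$ has no non-zero finite submodule.
\end{corollary}

\begin{proof}
Finite generation follows from $X_\infty(\cT)\subseteq Y(\cT)$. For $\ell\in S$, the group $H^0(G_\ell,\cD_\infty)$ is the finite sum $\bigoplus_{\lambda\mid\ell}H^0(\bQ_{\infty,\lambda},\cD)$. Its dual is finitely generated over $\cO$, hence torsion over $\Lambda$. So $Y(\cT)=\Lambda^r/B\Lambda^r$ is torsion, and $\det B\neq0$. Localizing at the primes of height one shows that $\det B$ is its characteristic series.

If the class of $y\in\Lambda^r$ lies in a finite submodule of $Y(\cT)$, then $\varpi^nB^{-1}y$ and $T^nB^{-1}y$ both lie in $\Lambda^r$ for some $n$. As $\Lambda$ is factorial, $B^{-1}y\in\Lambda^r$, so the class of $y$ is zero.
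\end{proof}

\section{Structure of the Selmer group of an Artin representation}

\subsection{Definition and main result}\label{ss:def}

Let $\rho$, $V^+$ and $T_p$ be as in the introduction, and let $S$ contain the primes $\ell\ne p$ which ramify in $H$. With its image $T_p^-$ in $V_p^-$, the lattice $T_p$ is an ordinary representation over $\cO$. We identify $\cD$ with $D_p=V_p/T_p$ and $\cD^-$ with $D_p^-=V_p^-/T_p^-$, and put $D_p^+=\ker(D_p\to D_p^-)$. By definition $X_\infty(\rho,\rho^+)=X_\infty(T_p)$. The group $\Sel_n(\rho,\rho^+)$ is given by Definition \ref{def:sel} with $\bQ_n$ and $I_p\cap G_{\bQ_n}$ in place of $\bQ_\infty$ and $J$. In this section and the next we drop $(\rho,\rho^+)$ from the notation.

\begin{theorem}\label{th:A}
Assume \textbf{(tr)}.
\begin{enumerate}
\item[(i)] $X_\infty$ is finitely generated and torsion over $\Lambda$.
\item[(ii)] If $\rho$ does not factor through $\Gamma$, then $\Lalg(\zeta-1)\ne0$ for $\zeta\in\mu_{p^\infty}-\{1\}$, $\ord_T\Lalg\ge e$, and $\Lalg(0)\ne0$ if and only if $e=0$.
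\item[(iii)] $X_\infty$ has no non-zero finite submodule.
\item[(iv)] $\Sel_n$ is finite if $H^0(\bQ_n,V)=0$.
\end{enumerate}
\end{theorem}

These Selmer groups commute with finite extensions of $\cO$, so we may enlarge $E$ and $L$ freely. Until the end of \S\ref{ss:reg} we fix a character $\chi$ of $\Gamma$ of finite order such that
\[
W=V_p\otimes\chi^{-1}
\]
is non-trivial. Put $W^\pm=V_p^\pm\otimes\chi^{-1}$ and $\zeta=\chi(\gamma)$. Let $K$ be the field cut out by $W$, let $\Delta=\Gal(K/\bQ)$, and let $\Delta_v$ be the decomposition group of $v$. We assume $\zeta\in E$ and $K_v\subseteq L$.

\subsection{Inflation--restriction}

Put $D_\chi=D_p\otimes\chi^{-1}$. Let $\cS_\chi\subseteq H^1(G_\Sigma,D_\chi)$ be the group of classes which vanish in $H^1(I_\ell,D_p)$ for all $\ell\in S$ and in $\Hom(J,D_p^-)$. The groups $I_\ell$ and $J$ lie in $G_{\bQ_\infty}$, so $\cS_\chi$ is exactly the inverse image of $\Sel_\infty(T_p)$ under restriction. As $\Gamma$ has cohomological dimension one, restriction maps onto the kernel of $\gamma-\zeta$ on $H^1(\bQ_\Sigma/\bQ_\infty,D_p)$. We obtain an exact sequence
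\begin{equation}\label{eq:infres}
0\to H^1(\Gamma,H^0(\bQ_\infty,D_\chi))\to\cS_\chi\to\big(X_\infty/(\gamma-\zeta)X_\infty\big)^\vee\to0.
\end{equation}

\begin{lemma}\label{lem:rank}
The $\cO$-rank of $X_\infty/(\gamma-\zeta)X_\infty$ is the dimension of
\[
\cS(W)=\ker\big[H^1(G_\Sigma,W)\to\Hom(J,W^-)\big].
\]
\end{lemma}

\begin{proof}
The first term of \eqref{eq:infres} is the cokernel of $\gamma-1$ on a cofinitely generated $\cO$-module. It is finite, because the kernel $H^0(\bQ,D_\chi)$ is finite. So we must compute the corank of $\cS_\chi$.

The map $H^1(G_\Sigma,W)\to H^1(G_\Sigma,D_\chi)$ has a lattice as kernel and has finite cokernel, since the cohomology of $T_p\otimes\chi^{-1}$ is finitely generated over $\cO$. The corank of $\cS_\chi$ is therefore the dimension of the largest $L$-subspace which maps into $\cS_\chi$. Every class in $H^1(G_\Sigma,W)$ is unramified at $\ell\ne p$. Indeed, this can be checked over $K$, where the class becomes a homomorphism, and the local units at a place above $\ell$ have no non-zero homomorphism to $W$. At $p$, a line $Lc$ satisfies the condition if and only if the image of $Lc(J)$ in $W^-$ lies in $T_p^-$, that is, is zero. So the subspace in question is $\cS(W)$.
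\end{proof}

\subsection{Class field theory}

Let $U=(\cO_K\otimes\Zp)^\times$, and let $U_v=\cO_{K_v}^\times$ be its factor at $v$. Since $W$ is uniquely divisible, restriction to $K$ and global reciprocity give
\begin{equation}\label{eq:cft}
H^1(G_\Sigma,W)=\{c\in\Hom_\Delta(U,W)\ :\ c(\cO_K^\times)=0\}.
\end{equation}
By local reciprocity, the image of $J\cap G_{K_v}$ in $U_v\subseteq G_{K_v}^{\mathrm{ab}}$ is the kernel of
\[
\nu=\log_p\circ N_{K_v/\Qp}:U_v\to\Qp.
\]
As $J\cap G_{K_v}$ has finite index in $J$, the subspace $\cS(W)$ is defined in \eqref{eq:cft} by the condition $c(\ker\nu)\subseteq W^+$.

For $g\in\Delta$ and $u\in U$, let $\lambda_g(u)\in L$ be the logarithm of the $v$-component of $g^{-1}u$. Extend $\log_p$ linearly to $\cO_K^\times\otimes L$, and put
\[
W^0=\{w\in W\ :\ \log_p\Phi(w)=0\text{ for all }\Phi\in\Hom_\Delta(W,\cO_K^\times\otimes L)\}.
\]
We write $w^-$ for the image of $w\in W$ in $W^-$.

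\begin{lemma}\label{lem:cft}
For $w\in W$, define $c_w:U\to W$ by $c_w(u)=\sum_{g\in\Delta}\lambda_g(u)\,gw$.
\begin{enumerate}
\item[(a)] The map $w\mapsto c_w$ is an isomorphism $W\simeq\Hom_\Delta(U,W)$.
\item[(b)] We have $c_w(U_v)\subseteq W^+$ if and only if $w^-=0$, and $c_w(\ker\nu)\subseteq W^+$ if and only if $w^-\in H^0(G_p,W^-)$.
\item[(c)] For $\Phi\in\Hom_\Delta(W,\cO_K^\times\otimes L)$, the endomorphism $c_w\circ\Phi$ of $W$ is the scalar $\frac{\#\Delta}{d}\log_p\Phi(w)$. Hence $c_w(\cO_K^\times)=0$ if and only if $w\in W^0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The logarithm identifies $U\otimes\bQ$ with $K\otimes\Qp$. By the linear independence of the embeddings of $K$ in $L$, the $\lambda_g$ form a basis of $\Hom(U,L)$. A map $\sum_g\lambda_gw_g$ is equivariant exactly when $w_g=gw_1$ for all $g$.

(b) The $\lambda_g$ with $g\in\Delta_v$ restrict to a basis of $\Hom(U_v,L)$ whose sum is $\nu$, and the others vanish on $U_v$. Modulo $W^+$, the restriction of $c_w$ to $U_v$ is thus $\sum_{g\in\Delta_v}\lambda_g\,gw^-$. It is zero if and only if $w^-=0$. It kills $\ker\nu$ if and only if it equals $\nu\cdot x$ for some $x\in W^-$, that is, if and only if $gw^-$ does not depend on $g\in\Delta_v$.

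(c) By Schur's lemma $c_w\circ\Phi$ is a scalar. It is the sum over $g\in\Delta$ of the maps $x\mapsto\log_p\Phi(g^{-1}x)\cdot gw$, each of which has trace $\log_p\Phi(w)$. This gives the formula. The last assertion follows because the images of the $\Phi$ span the $W$-isotypic part of $\cO_K^\times\otimes L$, and $c_w$ kills the other isotypic parts.
\end{proof}

Thus $w\mapsto c_w$ gives isomorphisms
\begin{equation}\label{eq:SW}
W^0\simeq H^1(G_\Sigma,W),\qquad\{w\in W^0\ :\ w^-\in H^0(G_p,W^-)\}\simeq\cS(W).
\end{equation}

\subsection{Non-vanishing of the regulator}\label{ss:reg}

Consider finitely many $p$-adic logarithms of algebraic units which are linearly independent over $\bQ$. Brumer's theorem \cite{Bru} says that they are linearly independent over $\overline\bQ$. The weak $p$-adic Schanuel conjecture says that such logarithms, of arbitrary non-zero algebraic numbers, are algebraically independent.

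\begin{proposition}\label{prop:reg}
Assume \textbf{(tr)}. Then the pairing $(\Phi,w)\mapsto\log_p\Phi(w)$ between $\Hom_\Delta(W,\cO_K^\times\otimes L)$ and $W^+$ is perfect. Hence $W=W^0\oplus W^+$.
\end{proposition}

\begin{proof}
The character $\chi$ is even and $W$ is non-trivial. So, by Dirichlet's unit theorem, $\Hom_\Delta(V\otimes\chi^{-1},\cO_K^\times\otimes E)$ has dimension $d^+$. Let $(\Phi_i)$ be a basis of this space and $(w_j)$ an $E$-basis of $V^+$. By absolute irreducibility, the elements $\Phi_i(w_j)$ of $\cO_K^\times\otimes E$ are linearly independent.

Let $\varepsilon_1,\dots,\varepsilon_s$ be a system of fundamental units of $K$. Their logarithms are linearly independent over $\bQ$. The numbers $\log_p\Phi_i(w_j)$ are the values at $(\log_p\varepsilon_1,\dots,\log_p\varepsilon_s)$ of linearly independent linear forms over $E$. Their determinant is therefore the value at this point of a non-zero homogeneous polynomial of degree $d^+$ over $E$. This value is non-zero: trivially if $d^+=0$, by Brumer's theorem if $d^+=1$, and by the conjecture otherwise.
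\end{proof}

\subsection{Structure of the Selmer group and trivial zeros}

\begin{proof}[Proof of Theorem \ref{th:A}]
By Proposition \ref{prop:reg}, the projection $W^0\to W^-$ is bijective. So Lemma \ref{lem:rank} and \eqref{eq:SW} give, for every $\chi$ of finite order with $\chi\not\simeq\rho$,
\begin{equation}\label{eq:fibre}
\rank_\cO X_\infty/(\gamma-\chi(\gamma))X_\infty=\dim H^0(G_p,V_p^-\otimes\chi^{-1})=
\begin{cases}e&\text{if }\chi=1,\\0&\text{if }\chi\ne1.\end{cases}
\end{equation}
The last equality holds because $V_p^-$ is unramified and every $\chi\ne1$ is ramified at $p$.

The module $X_\infty$ is finitely generated by Corollary \ref{cor:finite}, and its $\Lambda$-rank is at most the left side of \eqref{eq:fibre}. Any one $\chi$ different from $1$ and $\rho$ therefore gives (i). Corollary \ref{cor:finite} then gives (iii).

In case (ii), formula \eqref{eq:fibre} holds for all $\chi$. By the structure theorem for torsion $\Lambda$-modules, its left side is the number of elementary factors of $X_\infty$ of the form $\Lambda/(\gamma-\chi(\gamma))^m$ with $m\geq1$. The order of vanishing of $\Lalg$ at $\chi(\gamma)-1$ is the sum of these exponents $m$. This proves (ii).

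For (iv), the argument of Lemma \ref{lem:rank} bounds the corank of $\Sel_n$ by the dimension of the kernel of $H^1(\bQ_\Sigma/\bQ_n,V_p)\to\Hom(I_p\cap G_{\bQ_n},V_p^-)$. Decompose this kernel according to the characters $\chi$ of $\Gal(\bQ_n/\bQ)$. Each $W=V_p\otimes\chi^{-1}$ is non-trivial, since $H^0(\bQ_n,V)=0$. A class in the $\chi$-part comes from some $c_w$ with $w\in W^0$. This map sends an open subgroup of $U_v$, hence all of $U_v$, into $W^+$. By Lemma \ref{lem:cft}(b), $w\in W^0\cap W^+=0$.
\end{proof}

\section{The constant term of the algebraic \texorpdfstring{$p$-adic $L$}{p-adic L}-function}\label{s:B}

\subsection{Setting and statement}

Assume \textbf{(nr)} and \textbf{(deg)}, and that $H_v\subseteq L$. We use the notation of the last section with $\chi=1$, so that $K=H$ and $\Delta=G$.

By \textbf{(deg)}, taking $G$-invariants is exact on $\cO[G]$-modules, and the $\rho$-component of the algebra $\cO[G]$ is $\End_\cO(T_p)$. For an $\cO[G]$-module $M$, put $M_\rho=\Hom_G(T_p,M)$. Then the $\rho$-isotypic part $M^\rho$ satisfies
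\begin{equation}\label{eq:morita}
M^\rho\simeq T_p\otimes_\cO M_\rho,\qquad\Hom_{\cO[G]}(M,D_p)\simeq\Hom_\cO(M_\rho,L/\cO).
\end{equation}
The second map sends $c$ to $\Phi\mapsto c\circ\Phi\in\Hom_{\cO[G]}(T_p,D_p)=L/\cO$. By \textbf{(nr)} we have $\mu_p\not\subseteq H$, so $(\cO_H^\times\otimes\cO)_\rho$ is free of rank $d^+$. Let $(\Phi_i)$, $(t_j)$ and $R_p$ be as in the introduction.

\begin{theorem}\label{th:B}
Assume also \textbf{(tr)}. Then $R_p\ne0$. If $e=0$, then
\[
\Lalg(0)\doteq R_p\cdot\sqrt[d]{[\Cl_p(H)^\rho]}.
\]
\end{theorem}

\subsection{Proof of the formula}

The non-vanishing of $R_p$ is Proposition \ref{prop:reg}, which needs neither \textbf{(nr)} nor \textbf{(deg)}. Suppose $e=0$. Then $\Lalg(0)\neq0$, so $X_\infty/TX_\infty$ and $X_\infty[T]$ are finite, and $\Lalg(0)$ is the quotient of their orders up to a unit (see \cite[Lemma 4.2]{Gr99}). By Theorem \ref{th:A}(iii), $X_\infty[T]=0$. By \textbf{(deg)} we have $H^0(\bQ,D_p)=0$, and so $H^0(\bQ_\infty,D_p)=0$ because $\Gamma$ is pro-$p$. Now \eqref{eq:infres} gives
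\[
\Lalg(0)\doteq[\cS_1].
\]

Let $\gX$ be the Galois group of the maximal abelian pro-$p$ extension of $H$ unramified outside $p$. By \textbf{(deg)}, restriction identifies $\cS_1$ with the group of $c\in\Hom_G(\gX,D_p)$ such that $c(\ker\nu)\subseteq D_p^+$. Since $\Hom_G(-,D_p)$ is exact, class field theory gives an exact sequence
\begin{equation}\label{eq:S1}
0\to\Hom_G(\Cl(H),D_p)\to\cS_1\to\cS^\sharp\to0,
\end{equation}
where $\cS^\sharp$ is the group of $c\in\Hom_G(U,D_p)$ with $c(\cO_H^\times)=0$ and $c(\ker\nu)\subseteq D_p^+$. By \eqref{eq:morita}, the first term has order $\sqrt[d]{[\Cl_p(H)^\rho]}$.

It remains to compute $\cS^\sharp$. By \textbf{(nr)}, the map $p^{-1}\log_p$ sends $U$ onto $\cO_H\otimes\Zp$ with kernel of order prime to $p$, and the discriminant of $H$ is prime to $p$. So the $p^{-1}\lambda_g$ form an $\cO$-basis of $\Hom(U,\cO)$, and $\Hom(U,D_p)=\Hom(U,\cO)\otimes_\cO D_p$. Those with $g\in\Delta_v$ form a basis of $\Hom(U_v,\cO)$, and their sum $p^{-1}\nu$ maps $U_v$ onto $\Zp$. The proof of Lemma \ref{lem:cft}(a),(b) now applies to these bases. It shows that each $c\in\Hom_G(U,D_p)$ is
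\[
c=\sum_{g\in G}(p^{-1}\lambda_g)\,gw
\]
for a unique $w\in D_p$, and that $c(\ker\nu)\subseteq D_p^+$ if and only if $w^-\in H^0(G_p,D_p^-)$. This last group is zero, by $e=0$ and \textbf{(deg)}. So the condition at $p$ says that $w=\sum_jx_jt_j$ with $x_j\in L/\cO$. Lemma \ref{lem:cft}(c), applied to a lift of $w$ to $V_p^+$, gives
\[
c\circ\Phi_i=\frac{\#G}{d}\sum_j\frac{\log_p\Phi_i(t_j)}{p}\,x_j\in L/\cO.
\]
By \eqref{eq:morita}, $c$ kills $\cO_H^\times$ if and only if these $d^+$ elements vanish. As $\#G/d$ is a unit, $\cS^\sharp$ is the kernel on $(L/\cO)^{d^+}$ of a matrix over $\cO$ with determinant $R_p$. Hence $[\cS^\sharp]\doteq R_p$, and \eqref{eq:S1} proves the theorem. \qed

\section{Iwasawa theory of weight one modular forms}

\subsection{Hida families and Main Conjectures}\label{ss:hida}

Let $f$ be a cuspidal newform of weight one and level $N$ satisfying \textbf{(nr)}, \textbf{(deg)} and \textbf{(reg)}, and let $S$ contain the primes dividing $N$. By \textbf{(deg)}, the residual representation $\bar\rho$ is absolutely irreducible, and $\alpha,\beta$ are roots of unity of order prime to $p$. They therefore remain distinct modulo $\varpi$. We use the following published results, which are also the starting point of \cite{Mak}.

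\smallskip
\emph{The family} (\cite{Hida}, \cite[Theorem 3]{Wiles}). There are a local domain $\bH\supseteq\Zp[[X]]$, finite over $\Zp[[X]]$, a primitive Hida family $\ff\in\bH[[q]]$ of tame level $N$, and a homomorphism $\phi_\alpha:\bH\to\cO$ with $\phi_\alpha(X)=0$ and $\phi_\alpha(\ff)=f_\alpha$. Call a continuous homomorphism $\phi:\bH\to\overline\bQ_p$ \emph{good of weight $k$} if
\[
\phi(X)=(1+p)^{k-1}-1,\qquad k>1,\qquad k\equiv1\pmod{p-1}.
\]
Then $g_\phi=\phi(\ff)$ has level $Np$, and is the ordinary $p$-stabilization of a newform of weight $k$ and level $N$.

\smallskip
\emph{The Galois representation} (\cite[Theorem 2.1]{Hida}, \cite{Nys}, \cite[Theorem 2.2.2]{Wiles}). By the two properties of $\bar\rho$ above, there is an odd representation $\cT_\ff$ of $G_\Sigma$, free of rank two over $\bH$, on which $\Frob_\ell$ has trace $a_\ell(\ff)$ for $\ell\nmid Np$. It has a free unramified $G_p$-quotient $\cT_\ff^-$ of rank one, on which $\Frob_p$ acts by $a_p(\ff)$. So $\cT_\ff$ is an ordinary representation, and its specialization at $\phi_\alpha$ is $(T_p,T_p^-)$.

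If $\phi$ takes values in the ring of integers $\cO'$ of a finite extension of $\Qp$, we put $\Lambda'=\cO'[[T]]$ and $\cT_\phi=\cT_\ff\otimes_{\bH,\phi}\cO'$. We write $\Lalg(\phi)$ for the characteristic series of $X_\infty(\cT_\phi)$ when this module is torsion, and we apply $\phi$ to power series coefficient by coefficient. By Theorem \ref{th:A}, $\Lalg(\phi_\alpha)=\Lalg(f_\alpha)$ is defined.

\smallskip
\emph{The analytic $p$-adic $L$-function} (\cite[\S3]{EPW}). There is a series $\Lan(\ff)\in\bH[[T]]$ whose image under each good $\phi$ is the $p$-adic $L$-function $\Lan(g_\phi)$, normalized by canonical periods. By definition, $\Lan(f_\alpha)=\phi_\alpha(\Lan(\ff))$. The family $\ff$ is unique up to conjugacy by \cite{BD}, but we do not use this: the proof applies to any choice.

\smallskip
\emph{Kato's theorem} (\cite[Theorem 17.4]{Kato}; see also \cite[\S5.1]{EPW}). For good $\phi$, the module $X_\infty(\cT_\phi)$ is torsion, and $\Lalg(\phi)$ divides $\Lan(g_\phi)$ in $\Lambda'[1/p]$.

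\smallskip
The Main Conjecture for $g_\phi$ is the assertion that $\Lalg(\phi)\doteq\Lan(g_\phi)$ in $\Lambda'$.\footnote{Some authors let $\Gamma$ act on Pontryagin duals through $\gamma\mapsto\gamma^{-1}$. This involution commutes with specialization, so the proof below works with either convention, provided that the same one is used in all weights.}

\begin{theorem}\label{th:C}
There is $u\in\Lambda[1/p]$ with $u\cdot\Lalg(f_\alpha)=\Lan(f_\alpha)$. If the Main Conjecture holds for $g_\phi$ for all good $\phi$ of weight sufficiently close to $1$ in $\Zp$, then $u\in\Lambda^\times$.
\end{theorem}

From now on $\gp=\ker\phi_\alpha$.

\subsection{The algebraic \texorpdfstring{$p$-adic $L$}{p-adic L}-function of the family}

\begin{lemma}\label{lem:inertia}
For $\ell\ne p$, the group $I_\ell$ acts on $\cT_\ff$ through a finite quotient of order prime to $p$.
\end{lemma}

\begin{proof}
By \textbf{(deg)} it is enough to show that $I_\ell\cap G_H$ acts trivially. The group $G_H$ acts by matrices congruent to $1$ modulo $\gp$, hence through a pro-$p$ group. So $G_\ell\cap G_H$ acts tamely. Let $\sigma$ and $\tau$ be the matrices of a Frobenius element of this group and of a generator of its tame inertia. Then $\sigma\tau\sigma^{-1}=\tau^q$, where $q>1$ is a power of $\ell$. Let $\ga\subseteq\gp$ be the ideal generated by the entries of $\tau-1$. Since $\sigma\equiv1\pmod\gp$, we have
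\[
\tau-1\equiv\sigma(\tau-1)\sigma^{-1}=\tau^q-1\equiv q(\tau-1)\pmod{\gp\ga}.
\]
Thus $(q-1)\ga\subseteq\gp\ga$. As $\bH/\gp$ has characteristic zero, $q-1\notin\gp$, and Nakayama's lemma gives $\ga\bH_\gp=0$. Since $\bH$ is a domain, $\ga=0$.
\end{proof}

\begin{proposition}\label{prop:family}
There are $\Theta,\cE\in\bH[[T]]$ such that, for every continuous $\phi:\bH\to\cO'$ for which $X_\infty(\cT_\phi)$ is torsion,
\[
\phi(\Theta)\doteq\phi(\cE)\,\Lalg(\phi)\ne0\quad\text{in }\Lambda'.
\]
\end{proposition}

\begin{proof}
Let $\Theta$ be the determinant of a square matrix with cokernel $Y(\cT_\ff)$. By Theorem \ref{th:square}(b) and Corollary \ref{cor:finite}, $Y(\cT_\phi)$ is torsion with characteristic series $\phi(\Theta)\ne0$.

By Lemma \ref{lem:inertia}, $\cT_\ff^{I_\ell}$ is the image of an averaging idempotent. It is thus a free direct summand of $\cT_\ff$, and $\cT_\ff(N')^{I_\ell}=\cT_\ff^{I_\ell}\otimes_\bH N'$ for every discrete $\bH[[\Gamma]]$-module $N'$. Let $B_\ell$ be a matrix of $\Frob_\ell\otimes(\overline{\Frob}_\ell)^{-1}-1$ on $\cT_\ff^{I_\ell}\otimes_\bH\bH[[\Gamma]]$, and put $\cE=\prod_{\ell\in S}\det B_\ell$.

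Consider the exact sequence of Theorem \ref{th:square}(a) for $\cT_\phi$. Its last term is zero, because the $\gm$-torsion of $H^0(G_\Sigma,\cD_\infty)$ is $H^0(\bQ,\bar\rho)=0$. The torsion module $H^0(G_\ell,\cD_\infty)^\vee$ is the cokernel of the transpose of $\phi(B_\ell)$, so its characteristic series is $\phi(\det B_\ell)$. The result follows, since characteristic series are multiplicative in exact sequences.
\end{proof}

\subsection{Approximation of \texorpdfstring{$f_\alpha$}{f} by forms of higher weight}

\begin{lemma}\label{lem:approx}
There are a finite Galois extension $L'/\Qp$ containing $L$, with ring of integers $\cO'$, and good homomorphisms $\phi_n:\bH\to\cO'$ whose weights tend to $1$ in $\Zp$ and which converge pointwise to $\phi_\alpha$.
\end{lemma}

\begin{proof}
The primes of $\bH$ above $(X)$ are finite in number and pairwise incomparable. Choose $t\in\gp$ lying in none of the others. As $\Zp[[X]]$ is normal, the subring $\Zp[[X]][t]$ of $\bH$ is $\Zp[[X]][Z]/(Q)$ for a polynomial $Q(X,Z)$ which is monic in $Z$. Applying $\phi_\alpha$ gives $Q(0,0)=0$.

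Let $x_n=(1+p)^{(p-1)p^n}-1$. The product of the roots of $Q(x_n,Z)$ is $\pm Q(x_n,0)$, which tends to $0$. So we can choose roots $z_n\in\overline\bQ_p$ tending to $0$. The homomorphism $X\mapsto x_n$, $t\mapsto z_n$ extends to the integral extension $\bH$. This gives a good $\phi_n$ of weight $1+(p-1)p^n$.

Suppose that $m$ elements generate $\bH$ as a $\Zp[[X]]$-module. Let $L'$ be a finite Galois extension of $\Qp$ containing $L$ and the finitely many extensions of $\Qp$ of degree at most $m$. Then every $\phi_n$ takes values in the compact ring $\cO'$. A subsequence converges on the $m$ generators, hence pointwise, to a $\Zp$-algebra homomorphism $\psi:\bH\to\cO'$. The kernel of $\psi$ is a prime above $(X)$ which contains $t$, so it is $\gp$. Thus $\psi$ and $\phi_\alpha$ induce two $\Qp$-embeddings of $\Frac(\bH/\gp)$ in $L'$, and $\phi_\alpha=s\circ\psi$ for some $s\in\Gal(L'/\Qp)$. Replace $\phi_n$ by $s\circ\phi_n$.
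\end{proof}

\subsection{Passage to the limit}\label{ss:limit}

\begin{proof}[Proof of Theorem \ref{th:C}]
Take $\phi_n$ as in Lemma \ref{lem:approx}, and put
\[
a_n=\phi_n(\Theta),\qquad b_n=\phi_n(\cE\cdot\Lan(\ff)).
\]
Coefficientwise convergence makes $\Lambda'$ a compact topological ring. In it, $a_n$ and $b_n$ converge to
\[
a=\phi_\alpha(\Theta)\doteq\phi_\alpha(\cE)\Lalg(f_\alpha)\ne0\qquad\text{and}\qquad b=\phi_\alpha(\cE)\Lan(f_\alpha),
\]
where we have used Theorem \ref{th:A}(i) and Proposition \ref{prop:family}. By Kato's theorem and the same proposition, $b_n=u_na_n$ with $u_n\in\Lambda'[1/p]$.

Let $\mu$ denote the least $p$-adic valuation of a coefficient of a series. It is additive on products in $\Lambda'[1/p]$. Since some coefficient of $a$ is non-zero, there is an integer $r$ with $\mu(a_n)\le r$ for all large $n$. As $\mu(b_n)\geq0$, the corresponding $u_n$ lie in the compact set $p^{-r}\Lambda'$. A limit point $u_\infty$ satisfies $b=u_\infty a$. Cancelling $\phi_\alpha(\cE)\ne0$, we find that
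\[
u=\Lan(f_\alpha)/\Lalg(f_\alpha)
\]
is the product of $u_\infty$ and a unit of $\Lambda'$. So $u$ lies in $\Lambda'[1/p]$. It is fixed by $\Gal(L'/L)$, and therefore lies in $\Lambda[1/p]$.

If the Main Conjecture holds for $g_{\phi_n}$ for all large $n$, then these $u_n$ lie in $(\Lambda')^\times$, which is closed. So $u$ is a unit of $\Lambda'$ fixed by $\Gal(L'/L)$, that is, a unit of $\Lambda$.
\end{proof}

\begin{thebibliography}{Mak2}

\bibitem[Ann]{Ann} \emph{The pro-$p$ anabelian geometry of number fields with a complex prime}, preprint, arXiv:2612.29355 (2026).

\bibitem[BD]{BD} J.~Bella\"iche and M.~Dimitrov, \emph{On the eigencurve at classical weight 1 points}, Duke Math. J. \textbf{165} (2016), 245--266.

\bibitem[Bru]{Bru} A.~Brumer, \emph{On the units of algebraic number fields}, Mathematika \textbf{14} (1967), 121--124.

\bibitem[BB]{BB} D.~Bullach and D.~Burns, \emph{On Euler systems and Nekov\'a\v r--Selmer complexes}, arXiv:2509.13894.

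\bibitem[CG]{CG} F.~Calegari and D.~Geraghty, \emph{Modularity lifting beyond the Taylor--Wiles method}, Invent. Math. \textbf{211} (2018), 297--433.

\bibitem[EPW]{EPW} M.~Emerton, R.~Pollack and T.~Weston, \emph{Variation of Iwasawa invariants in Hida families}, Invent. Math. \textbf{163} (2006), 523--580.

\bibitem[FS]{FS} O.~Fouquet and J.~P.~Saha, \emph{Congruences of algebraic $L$-functions of motives}, arXiv:1410.1347.

\bibitem[Gr99]{Gr99} R.~Greenberg, \emph{Iwasawa theory for elliptic curves}, Lecture Notes in Math. \textbf{1716}, Springer, 1999, 51--144.

\bibitem[Gr16]{Gr16} R.~Greenberg, \emph{On the structure of Selmer groups}, in Elliptic curves, modular forms and Iwasawa theory, Springer Proc. Math. Stat. \textbf{188}, 2016, 225--252.

\bibitem[GV]{GV} R.~Greenberg and V.~Vatsal, \emph{Iwasawa theory for Artin representations, I}, arXiv:1806.05659.

\bibitem[Hid]{Hida} H.~Hida, \emph{Galois representations into $\GL_2(\Zp[[X]])$ attached to ordinary cusp forms}, Invent. Math. \textbf{85} (1986), 545--613.

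\bibitem[Kat]{Kato} K.~Kato, \emph{$p$-adic Hodge theory and values of zeta functions of modular forms}, Ast\'erisque \textbf{295} (2004), 117--290.

\bibitem[Mak]{Mak} A.~Maksoud, \emph{Th\'eorie d'Iwasawa des motifs d'Artin et des formes modulaires de poids 1}, arXiv:1811.05368; revised version in Ann. Inst. Fourier \textbf{75} (2025), 1271--1330.

\bibitem[Mak2]{Mak2} A.~Maksoud, \emph{On generalized main conjectures and $p$-adic Stark conjectures for Artin motives}, arXiv:2103.06864.

\bibitem[Maz]{Maz} B.~Mazur, \emph{Deforming Galois representations}, in Galois groups over $\bQ$, MSRI Publ. \textbf{16}, Springer, 1989, 385--437.

\bibitem[Nek]{Nek} J.~Nekov\'a\v r, \emph{Selmer complexes}, Ast\'erisque \textbf{310} (2006).

\bibitem[NSW]{NSW} J.~Neukirch, A.~Schmidt and K.~Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, 2008.

\bibitem[Nys]{Nys} L.~Nyssen, \emph{Pseudo-repr\'esentations}, Math. Ann. \textbf{306} (1996), 257--283.

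\bibitem[Wil]{Wiles} A.~Wiles, \emph{On ordinary $\lambda$-adic representations associated to modular forms}, Invent. Math. \textbf{94} (1988), 529--573.

\end{thebibliography}

\end{document}
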